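\documentclass[12pt]{article}
\usepackage{amsmath}
\def\artanh{\mathop{\rm artanh}}
\begin{document}
\begin{center}
{\Large An Exact No-Ghost Criterion\\ for the Lovelace--Shapiro Amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 24pt
\begin{center}
Abstract
\end{center}

I determine exactly which intercepts and pion masses make the
Lovelace--Shapiro amplitude free of ghosts at all levels and spins, whenever
the $\rho$ is not below the two-pion threshold. In four dimensions the widths
of the first two scalars decide the matter, and in five and six dimensions
the first three do. In every dimension finitely many levels suffice,
uniformly in the intercept and the mass.

\section{Introduction}

A dual amplitude contains infinitely many resonances, and nothing in its
construction makes their widths positive. In his account of the early days of
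string theory \cite{Rem}, Shapiro recalls that the $\pi\pi$ amplitude
\cite{Lov,Sha} gives a negative width to the $\epsilon'$, the scalar
degenerate with the $f$, unless the intercept of the $\rho$ trajectory is
above about $0.496$. That is a statement about one resonance, and it leaves
room for ghosts among all the others.

I will show that there are none. The $\epsilon'$ threshold, which has a closed
form for general pion mass, is the threshold for the whole spectrum. The
argument also gives the exact answer in five and six dimensions, and a
finiteness theorem in all dimensions. Every step can be checked by hand.

\section{The Haunting}

The amplitude is
$$A(s,t)=-\frac{\Gamma(1-\alpha(s))\,\Gamma(1-\alpha(t))}
{\Gamma(1-\alpha(s)-\alpha(t))},\qquad \alpha(s)=\alpha_0+\alpha's ,$$
in $D\geq4$ space-time dimensions. It is convenient to trade the intercept and
the pion mass for
$$a=\alpha(4m_\pi^2),\qquad r=2-a,\qquad \beta=2\alpha_0+a-1,$$
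and to write $d=D-1$, $p=(D-2)/2$ and $\lambda=(D-3)/2$. The $\rho$ lies at or
above threshold when $a\leq1$, that is, $r\geq1$. Either sign of $m_\pi^2$ is
allowed.

At level $N\geq1$, where $\alpha(s)=N$, put $j=N-a$ and $x=\cos\theta$, so that
$\alpha(t)=\alpha_0-j(1-x)/2$. The coefficient of $1/(N-\alpha(s))$ is a
positive multiple of $P_N(\beta+jx)$, where
$P_N(y)=\prod_{i=0}^{N-1}(y-N+1+2i)$. Expand it in Gegenbauer polynomials,
\begin{equation}\label{pw}
\frac{P_N(\beta+jx)}{N!}=\sum_{\ell=0}^N b_{N\ell}\,
\frac{(j/2)^\ell}{(\lambda)_\ell}\,C^\lambda_\ell(x).
\end{equation}
Even spins appear in the $I=0$ amplitude and odd spins in the $I=1$ amplitude,
with positive factors. A ghost is a negative $b_{N\ell}$.\footnote{The factor
$j^\ell$ is the usual threshold factor, so this definition is also the correct
one for states below threshold; see \cite{BG}.} The scalars are found by
averaging over angles, with $\langle x^2\rangle=1/d$ and
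$\langle x^4\rangle=3/(d(d+2))$:
\begin{align*}
b_{10}&=\beta,\qquad 2b_{20}=\beta^2+\frac{r^2}{d}-1,\qquad
6b_{30}=\beta\Big(\beta^2+\frac{3(r+1)^2}{d}-4\Big),\\
24b_{40}&=(\beta^2-1)(\beta^2-9)+(6\beta^2-10)\frac{(r+2)^2}{d}
+\frac{3(r+2)^4}{d(d+2)} .
\end{align*}
The first two belong to the $\epsilon$ and the $\epsilon'$.

The signs of these coefficients have been studied since the model appeared
\cite{Sha}, and Frampton and Nambu examined the asymptotic behavior of such
widths \cite{FN}. In 2017 Veneziano, Yankielowicz and Onofri described the
problem as unsolved, giving strong evidence but no proof even for
$\alpha_0=1/2$ in four dimensions \cite{VYO}. Positivity is known at special
points with $\beta=0$. The no-ghost theorem \cite{NG} covers the superstring,
$(r,D)=(3,10)$, and the bosonic string, $(5,26)$. Following Arkani-Hamed,
Eberhardt, Huang and Mizera \cite{AEHM}, direct proofs were given by Mansfield
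\cite{Man} for the first point and for $(2,5)$, and by Chen and Yin \cite{CY}
for the second.

The closest work on the whole family is that of Mansfield and Spradlin
\cite{MS}. They study the hypergeometric amplitude of Cheung and Remmen
\cite{CR}, whose residues are the same polynomials, and prove positivity in
part of the region allowed by numerical scans. Their main theorem requires
$a\leq0$ in four dimensions, whereas physical pions have $a\approx0.57$. Wang
\cite{Wang} conjectured that low spins determine the true boundary.

I will prove three statements.

\medskip\noindent{\bf (A)} {\em Let $D=4$, $5$ or $6$, and $a\leq1$. There are
no ghosts if and only if $b_{10}$, $b_{20}$ and $b_{30}$ are nonnegative, or
equivalently}
\begin{equation}\label{region}
\beta\geq0,\qquad \beta^2\geq1-\frac{r^2}{d},\qquad
\beta^2\geq4-\frac{3(r+1)^2}{d}.
\end{equation}
{\em For $D=4$ the last condition is redundant. For $D=7$ these conditions are
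not sufficient.}

\medskip\noindent{\bf (B)} {\em Let $\beta\geq0$, with any pion mass. For
$D=4,5,6$ there are no ghosts if $\alpha_0\geq(\sqrt D-1)/2$, and this constant
cannot be lowered. For $D\geq7$ there are none if $\alpha_0\geq(D+1)/6$.}

\medskip\noindent{\bf (C)} {\em For every $D\geq4$ there is an $N_0(D)$,
independent of the intercept and the mass, such that if $a\leq1$,
$b_{10}\geq0$ and $b_{20}\geq0$, there are no ghosts above level $N_0(D)$. In
particular, for $a\leq1$ the ghost-free region is defined by finitely many
polynomial inequalities.}

\medskip
The two forms of (A) agree because, when $\beta=0$ and $d\leq5$, the second
condition in (\ref{region}) implies the third. Necessity is then clear, and
the work is in sufficiency.

\section{Preparing the Exorcism}

Both $C_\ell^{\lambda\,\prime}$ and $xC_\ell^\lambda$ are nonnegative
combinations of Gegenbauer polynomials. Hence $e^{\varepsilon\partial_x}$ and
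$e^{\varepsilon x\partial_x}$ preserve positivity for $\varepsilon\geq0$. So a
ghost-free level $N\geq2$ stays ghost-free when $\beta$ or $r\geq1$ is
increased, and level 1 needs only $\beta\geq0$. It is therefore enough to prove
(A) on the boundary curve
\begin{equation}\label{bdry}
1\leq r\leq\sqrt d,\qquad
\beta^2=\max\Big(1-\frac{r^2}{d},\ 4-\frac{3(r+1)^2}{d}\Big),\qquad\beta\geq0 .
\end{equation}

Now $P_N(y)/N!$ is the residue of $e^{yv}/\sinh^{N+1}v$ at $v=0$. The
Gegenbauer expansion of $e^{jvx}$ gives, with $k=N-\ell$,
\begin{equation}\label{extract}
b_{N\ell}=[v^k]\ e^{\beta v}\Big(\frac{v}{\sinh v}\Big)^{N+1}\phi(v),\qquad
\phi(v)={}_0F_1\Big(;\ell+\frac d2;\frac{j^2v^2}{4}\Big),
\end{equation}
where $[v^k]$ extracts a Taylor coefficient.

Chen and Yin \cite{CY} use this formula at $\beta=0$ and derive a recurrence
from Bessel's equation. I will use that equation too. I also borrow from
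\cite{AEHM,Man} the idea of a variable in which the reciprocal of a logarithm
has coefficients of one sign, forming a moment sequence. The new step is a
factorization which puts all the dependence on $\beta$ into one function, the
same for every level and spin.

Let $z=\tanh v$, and define an even series $Y$, with $Y(0)=1$, by
$$\psi\equiv v^{\ell+p}\phi(v)=z^{\ell+p}(1-z^2)^{-j/2}\,Y(z).$$
Changing variables in the residue (\ref{extract}) gives $b_{N\ell}=[z^k]KY$,
with
$$K(z)=(1-z^2)^{(1-r)/2}\,e^{\beta v}\,(z/v)^p=\sum_{n\geq0}K_nz^n .$$
I will index $Y$ backwards, $Y=\sum_n y_nz^{k-n}$. Then $y_k=1$, $y_n=0$ for
$n>k$, and
\begin{equation}\label{conv}
b_{N\ell}=\sum_{0\leq n\leq k,\ n\equiv k\ ({\rm mod}\ 2)}K_n\,y_n .
\end{equation}

Two auxiliary series are needed:
\begin{align*}
\frac zv&=1-\sum_{i\geq1}g_iz^{2i}, &
g_1,\,g_2,\,g_3&=\tfrac13,\ \tfrac4{45},\ \tfrac{44}{945},\\
\frac1{(1-z^2)v^2}&=\frac1{z^2}+\sum_{i\geq0}h_iz^{2i}, &
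h_0,\,h_1&=\tfrac13,\ \tfrac4{15}.
\end{align*}
Wrap the Cauchy contour around the cuts $|z|\geq1$ on the real axis. With
$V=\artanh u$, the result is
$$g_i=\int_0^1\frac{u^{2i-2}\,du}{V^2+\pi^2/4},\qquad
h_i=\int_0^1\frac{2V\,u^{2i+1}\,du}{(1-u^2)(V^2+\pi^2/4)^2}.$$
Both sequences are thus positive, and their successive ratios increase to 1.
In particular
\begin{equation}\label{ratios}
g_{i+1}>\tfrac12g_i\quad(i\geq2),\qquad h_{i+1}\geq\tfrac45h_i\quad(i\geq0).
\end{equation}
Also $\sum h_i=\infty$, since the second series is unbounded as $z\to1$.

The logarithmic derivative of $K$ gives $K_0=1$, $K_1=\beta$ and
\begin{equation}\label{Krec}
nK_n=\beta K_{n-1}+\Big(n+r-3-\frac{2p}3\Big)K_{n-2}
+p\sum_{i\geq2}g_iK_{n-2i},
\end{equation}
where $K_n=0$ for $n<0$.

For $Y$, Bessel's equation reads $\psi''=(j^2+\mu/v^2)\psi$, with
$\mu=(\ell+p)(\ell+p-1)$. The function $f=z^M(1-z^2)^{-j/2}$ satisfies
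$$\frac{d^2f}{dv^2}=j^2f+(1-z^2)\Big[\frac{M(M-1)}{z^2}-(j-M)(j-M-1)\Big]f .$$
Substitute the series for $\psi$, in which $y_n$ goes with $M=\ell+p+k-n$,
and divide by $1-z^2$. Comparing powers of $z$, we find
\begin{equation}\label{yrec}
e_{n-2}\,y_{n-2}=T_n\,y_n+X_n,\qquad X_n=\mu\sum_{i\geq1}h_i\,y_{n+2i},
\end{equation}
for $n\leq k$, where
\begin{align*}
e_n&=(k-n)(k-n+2\ell+d-2),\\
T_n&=(n+r-p-2)(n+r-p-3)+\mu/3 .
\end{align*}
The product of two numbers differing by 1 is at least $-1/4$. Therefore
{\em every $y_n$ is nonnegative as soon as $\mu\geq3/4$}. This covers all spins
for $D\geq5$, and all $\ell\geq1$ for $D=4$, whatever the value of $r$.

Write $\bar T_n$ for $T_n$ at $\ell=0$, so that
$T_n=\bar T_n+\ell(\ell+d-2)/3$. Two special cases of (\ref{conv}) are
\begin{equation}\label{low}
b_{20}=K_2+\frac{\bar T_2}{2d},\qquad b_{30}=K_3+\frac{\beta\,\bar T_3}{2d}.
\end{equation}

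\section{The Exorcism in Four Dimensions}

Here $d=3$ and $p=1$. The third condition in (\ref{region}) is automatic for
$r\geq1$, and the boundary is the arc $\beta^2=1-r^2/3$, $1\leq r\leq\sqrt3$.
On it $b_{20}=0$, so (\ref{low}) gives
$$K_2=-\bar T_2/6=(r-1)(2-r)/6\geq0 .$$
For $n\geq3$ every coefficient in (\ref{Krec}) is nonnegative. Hence all the
$K_n$ are nonnegative, and (\ref{conv}) settles every $\ell\geq1$.

For $\ell=0$ we have $\mu=0$, and $\bar T_n=(n+r-3)(n+r-4)$ is nonnegative for
$n\geq3$. So $y_n\geq0$ for $n\geq1$, and only $y_0$ can be negative. It occurs
when $k\geq2$ is even, and then $e_0=k(k+1)\geq6$. Since $\bar T_2\leq0$,
$$K_2y_2+y_0=\Big(K_2+\frac{\bar T_2}{e_0}\Big)y_2
\geq\Big(K_2+\frac{\bar T_2}{6}\Big)y_2=0 .$$
This proves (A) in four dimensions.

To return to the original variables, put $m=4\alpha'm_\pi^2$, with
$0\leq m\leq1$. Then
$$6b_{20}=28\alpha_0^2+(20m-22)\alpha_0+4m^2-10m+4 .$$
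This is negative at $\alpha_0=(1-m)/3$, where $\beta=0$, so the condition
$\beta\geq0$ selects the larger root. As long as the $\rho$ is not below
threshold, the amplitude is free of ghosts if and only if
\begin{equation}\label{threshold}
\alpha_0\ \geq\ \frac{11-10m+\sqrt{9+60m-12m^2}}{28}.
\end{equation}
The right side is $1/2$ for massless pions. For $\alpha'=0.9\ {\rm GeV}^{-2}$
and $m_\pi=0.14$ GeV it is $0.497$.\footnote{I have not tried to reconstruct
the inputs behind the value $0.496$ in \cite{Rem}. The fitted intercept $0.48$
quoted there is below both numbers.}

\section*{Five and Six Dimensions}

Now all the $y_n$ are nonnegative, but $K_2$, $K_3$ and $K_4$ can be negative
and must be outweighed. The curve (\ref{bdry}) has two arcs. On arc I,
$r\geq r_c$, we have $b_{20}=0$, and on arc II, $r\leq r_c$, we have
$b_{30}=0$. The corner satisfies $2r_c^2+6r_c+3=3d$, so $r_c=1.098\ldots$ for
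$D=5$ and $r_c=1.3722\ldots$ for $D=6$.

Let $\sigma_2,\sigma_3,\sigma_4\geq0$ be the negative parts of $K_2$,
$K_3/\beta$ and $K_4$, with $\sigma_3=0$ if $\beta=0$. By (\ref{low}),
$\sigma_n\leq\bar T_n/(2d)$ for $n=2,3$.

\medskip\noindent{\em The first coefficients.} For $D=5$,
$\bar T_n=(n+r-4)^2$ and $\beta\leq1$. Thus $\sigma_2\leq(2-r)^2/8\leq1/8$.
Next, $6K_3=\beta(\beta^2+3r-4)$, and $\beta^2+3r-4\geq3r-3-r^2/4>0$ for
$6/5\leq r\leq2$. So $\sigma_3=0$ there, and
$\sigma_3\leq(r-1)^2/8\leq1/200$ elsewhere. Since $r(2-r)^2\leq1$,
$$4K_4=\beta K_3+rK_2+\tfrac2{15}\geq-\tfrac1{200}-\tfrac18+\tfrac2{15}>0 ,$$
and $\sigma_4=0$.

For $D=6$, $\bar T_n=(n+r-4)(n+r-5)+2/3$, and
\begin{gather*}
2K_2=\beta^2+r-\tfrac73,\qquad 6K_3=\beta(\beta^2+3r-5),\\
24K_4=\beta^4+6(r-1)\beta^2+3r^2-8r+\tfrac{17}5 .
\end{gather*}
$K_2$ decreases along arc II and increases along arc I, so
$\sigma_2\leq\bar T_2(r_c)/10<0.17$. For $r\geq3/2$ we have
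$\beta^2+3r-5\geq3r-4-r^2/5>0$, so $\sigma_3=0$. For smaller $r$,
$\sigma_3\leq\bar T_3/10\leq1/15$.

On arc II the $r$ derivative of $24K_4$ is at most $\frac65\beta^2-2$, which is
negative because $\beta^2\leq8/5$. On arc I,
$$24K_4=0.04r^4-1.2r^3+3.8r^2-2r-1.6 .$$
This is concave on $[1.37,\sqrt5]$. It exceeds $-0.153$ at $r=1.37$, and is
positive at $r=3/2$ and at $r=\sqrt5$. Hence $\sigma_4<0.007$, and
$\sigma_4=0$ for $r\geq3/2$.

\medskip\noindent{\em The remaining coefficients.} In both dimensions these
bounds and (\ref{Krec}) give
\begin{align*}
5K_5&\geq\beta\,\big[\,pg_2-\sigma_4-(r+2-2p/3)\sigma_3\big]\geq0,\\
6K_6&\geq p(g_3-g_2\sigma_2)-(r+3-2p/3)\sigma_4>0 .
\end{align*}
For $n\geq7$, the possibly negative terms in (\ref{Krec}) occur in one of the
combinations
$$g_iK_3+g_{i+1}K_1,\qquad g_iK_4+g_{i+1}K_2+g_{i+2},\qquad i\geq2 .$$
By (\ref{ratios}) these are nonnegative, since $2\sigma_3<1$ and
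$2\sigma_2+4\sigma_4<1$. By induction $K_n\geq0$ for all $n\geq5$. It remains
to show that
$$y_1\geq\sigma_3y_3\quad(k\hbox{ odd}),\qquad
y_0\geq\sigma_2y_2+\sigma_4y_4\quad(k\hbox{ even}).$$
This is trivial for $k=0,1$.

\medskip\noindent{\em Two inequalities.} From (\ref{ratios}) and
(\ref{yrec}), for $n\leq k-2$,
\begin{equation}\label{Xbound}
X_n\geq\mu h_1y_{n+2}+\tfrac45X_{n+2}\geq\theta_ne_ny_n,\qquad
\theta_n=\min\Big(\frac45,\frac{\mu h_1}{T_{n+2}}\Big).
\end{equation}
The inequality $X_n\geq\theta_ne_ny_n$ also holds at $n=k$, where both sides
vanish. For $n=3,4$ we have $T_{n+2}\geq\mu/3$, so $\theta_n$ is smallest at
$\ell=0$:
$$\theta_n\geq\frac{4p(p-1)}{15\,\bar T_{n+2}} .$$

For the second inequality take $n=2$ or $3$, let $q=k-n$ be even and
nonnegative, and put $\kappa=1+4/d$. We have $e_{n-2}-e_n=4q+4\ell+2d$ and
$e_n\geq dq$, so $e_{n-2}\leq\kappa e_n+4\ell+2d$. On our curve
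$\bar T_n\leq d(d-1)/6$, which gives
$$\sigma_n(4\ell+2d)\leq\bar T_n+2\ell\,\bar T_n/d\leq T_n .$$
With (\ref{yrec}), it follows that
\begin{equation}\label{key}
e_{n-2}(y_{n-2}-\sigma_ny_n)\geq X_n-\kappa\sigma_ne_ny_n .
\end{equation}

\medskip\noindent{\em Odd $k$.} By (\ref{Xbound}) and (\ref{key}) it is enough
that $\theta_3\geq\kappa\sigma_3$ wherever $\sigma_3>0$. For $D=5$ and
$r\leq6/5$, $\theta_3>1/25$ and $\kappa\sigma_3\leq1/100$. For $D=6$ and
$r\leq3/2$, $\theta_3\geq32/265>3/25\geq\kappa\sigma_3$.

\medskip\noindent{\em Even $k$.} For $k=2$, (\ref{key}) is already the result.
For $k\geq4$, insert $e_2y_2=T_4y_4+X_4$ into (\ref{key}) and use
(\ref{Xbound}). Since $\kappa\sigma_2<4/5$, we get
$e_0(y_0-\sigma_2y_2-\sigma_4y_4)\geq Ey_4$, where
$$E=\mu h_1-\kappa\sigma_2T_4-\sigma_4e_0
+\big(\tfrac45-\kappa\sigma_2\big)\theta_4e_4 .$$

For $D=5$, both $\kappa\sigma_2$ and $\kappa\sigma_2r^2$ are at most $1/4$, and
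$\theta_4\geq1/80$. Thus
$$E\geq-\tfrac1{20}+\tfrac{11}{60}\,\ell(\ell+2)+\tfrac{11}{1600}\,e_4 .$$
As $e_4\geq8$ for $k\geq6$, this is positive unless $k=4$ and $\ell=0$.

For $D=6$, put $u=r-3/2$. Then
$\bar T_2\bar T_4=u^4-\frac76u^2+\frac{289}{144}\leq\frac{289}{144}$.
Together with $\kappa\sigma_2\leq0.18\,\bar T_2$ and
$\kappa\sigma_2\leq0.306$, this gives
$$\mu h_1-\kappa\sigma_2T_4\geq0.172+0.164\,\ell(\ell+3).$$
That suffices for $r\geq3/2$, where $\sigma_4=0$. For $r\leq3/2$ we have
$\theta_4\geq32/565$, so the last term of $E$ is at least $0.027e_4$. With
$q=k-4$, we have $e_0=e_4+8q+8\ell+28$ and $e_4\geq5q$. Hence
$$E\geq-0.024+0.6\,\ell+0.044\,q ,$$
which again is positive unless $k=4$ and $\ell=0$.

\medskip\noindent{\em The last scalar.} Only $b_{40}$ is left. With $w=r+1$,
substitution gives
\begin{align*}
D=5:&& 384\,b_{40}&=-3r^4-8r^3+40r^2-32 &&\hbox{on arc I},\\
&& &=-7w^4-28w^3+74w^2+120w-182 &&\hbox{on arc II},\\
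D=6:&& 1050\,b_{40}&=-5r^4-12r^3+83r^2-20r-80 &&\hbox{on arc I},\\
&& &=-12w^4-48w^3+166w^2+260w-530 &&\hbox{on arc II}.
\end{align*}
Each polynomial is concave on its arc, so only the endpoints matter. At
$r=1$, $r_c$ and $\sqrt d$ the values are $18$, $\frac{295}4-66r_c$ and $16$ for
$D=5$. For $D=6$ they are $78$, $184-134r_c$ and $210-80\sqrt5$. All are
positive, and (A) holds in five and six dimensions.

The margin at the corner is very small for $D=6$, and for $D=7$ it is gone.
There $r=13/8$, $\beta^2=215/384$ satisfies (\ref{region}), yet
$24b_{40}=-21755/589824$. This completes the proof of (A).

\section*{Heavy Pions and Higher Dimensions}

For (B), first let $D=4,5,6$, $a\leq1$ and $r+\beta=2\alpha_0+1\geq\sqrt D$.
The Cauchy--Schwarz inequality gives
$$\beta^2+\frac{r^2}d\geq\frac{(r+\beta)^2}{D}\geq1,\qquad
\beta^2+\frac{3(r+1)^2}d\geq\frac{3(\sqrt D+1)^2}{D+2}\geq4 ,$$
so (A) applies. At $r=d/\sqrt D$, $\beta=1/\sqrt D$ we have $b_{20}=0$, and a
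slightly smaller $\beta$ produces a ghost. The constant is therefore sharp.

To reach $a>1$, use
$$P_{N+1}(\beta+1+jx)=(\beta+N+1+jx)\,P_N(\beta+jx).$$
Multiplication by $jx$ sends $j^\ell C_\ell^\lambda$ to a nonnegative
combination of $j^{\ell\pm1}C^\lambda_{\ell\pm1}$, for either sign of $j$. So
if $(\alpha_0,a)$ is ghost-free, then so is $(\alpha_0,a+1)$. We may start from
$0<a\leq1$, where $\beta>0$ because $\alpha_0\geq1/2$.

For $D\geq7$ all the $y_n$ are nonnegative, and it is enough to show the same
for the $K_n$. Write
$$K=(1+z)^\gamma(1-z)^{-\delta}\,G,\qquad G=(1-z^2)^{-p/3}(z/v)^p,$$
where $\delta=\alpha_0-p/3\geq1/2$ and $\gamma=\beta-\delta$. The function $G$
is $K$ at $\beta=0$, $r=1+2p/3$, so its coefficients are nonnegative by
(\ref{Krec}). Let $M\geq0$ be the least integer with $\gamma-M\leq\delta$. Then
$$(1+z)^\gamma(1-z)^{-\delta}
=(1+z)^M\,e^{(\beta-M)v}\,(1-z^2)^{-(\delta-\gamma+M)/2}.$$
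If $M\geq1$ then $\beta-M>2\delta-1\geq0$. Each factor on the right therefore
has nonnegative coefficients, and (B) follows.

\medskip
I turn to (C). Positivity at a given level descends to lower dimensions,
because $C^{\lambda'}_\ell$ is a nonnegative combination of the
$C^\lambda_i$ when $\lambda'>\lambda$. The hypotheses force $\beta\geq1/2$ or
$r\geq3/2$. By monotonicity in $r$ and $\beta$, it is thus enough to show that
each of the two fixed points
$$(r,\beta)=(1,\tfrac12),\qquad(r,\beta)=(\tfrac32,0)$$
has only finitely many ghosts, for each $D\geq6$. At the second point $b_{N\ell}$
vanishes for odd $k$, and only even $k$ and $n$ need be considered.

At both points $K=(1+z)^{\beta-1/4}(1-z)^{-1/4}(z/v)^p$, which is analytic off
the two cuts. By the transfer theorem \cite{FO}, a singularity asymptotic to
$(1-z)^{-1/4}\log^{-p}\frac1{1-z}$ contributes asymptotically
$n^{-3/4}(\log n)^{-p}/\Gamma(1/4)$ to the $n$th coefficient. The singularity at
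$z=-1$ contributes $O(n^{-5/4})$ at the first point, and doubles the even
coefficients at the second. So $K_n>0$ for large $n$, and the sum of the
$K_n$ over each relevant parity diverges.

Suppose there are infinitely many ghosts. Choose a sequence of them with
$N\to\infty$ and with $k$ of fixed parity $\varepsilon\in\{0,1\}$. Necessarily
$k>\varepsilon$, and $y_\varepsilon>0$ because $T_n\geq\mu/5$ when $\mu\geq2$. I
claim that along a subsequence
\begin{equation}\label{geom}
y_n/y_\varepsilon\to\xi^{\,n-\varepsilon}\quad
\hbox{for each fixed $n\equiv\varepsilon$, with some }0\leq\xi\leq1 .
\end{equation}

This will finish the proof. The sum
$\sum_{n\equiv\varepsilon}K_n\xi^{n-\varepsilon}$ is $K_\varepsilon>0$ at
$\xi=0$ and $+\infty$ at $\xi=1$. In between it is positive, since the even and
odd parts of $K$ are $\cosh\beta v$ and $\sinh\beta v$ times a positive
function. So some partial sum containing all the negative $K_n$ is positive.
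The omitted terms of (\ref{conv}) are nonnegative, and hence $b_{N\ell}>0$ far
along the subsequence, a contradiction.

To prove (\ref{geom}), pass to a subsequence on which
$\mu/e_\varepsilon\to\eta\in[0,\infty]$. If $\eta=\infty$, then
$y_{n-2}\geq\mu y_n/(5e_\varepsilon)$ gives (\ref{geom}) with $\xi=0$.

If $\eta$ is finite, then $k\to\infty$, because bounded $k$ would force
$\ell\to\infty$ and $\eta=\infty$. So $e_n\to\infty$ and
$e_n/e_\varepsilon\to1$ for each $n$. The numbers $\theta_n$ in (\ref{Xbound})
are bounded away from zero for fixed $n$, so each $y_n/y_\varepsilon$ is
bounded. On a further subsequence these ratios converge to limits
$x_n\geq0$, with $x_\varepsilon=1$. The limit of (\ref{yrec}) is
$$x_n=\eta\sum_{i\geq0}h_i\,x_{n+2+2i}+c_n ,$$
where
$$c_n=\lim_{M\to\infty}\ \lim_{N\to\infty}\ \frac{\mu}{e_\varepsilon}
\sum_{n+2+2i>M}h_i\,\frac{y_{n+2+2i}}{y_\varepsilon}\ \geq0 .$$
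Because $h_{i+1}/h_i\to1$, the number $c_n=c$ does not depend on $n$.

If $\eta=0$, then $x_n=c=1$, which is (\ref{geom}) with $\xi=1$. If $\eta>0$,
then $x_n\geq c$ and $\sum h_i=\infty$ force $c=0$. Now use Shanbhag's lemma
\cite{Shan}. It says that if $u_m,w_i\geq0$, $w_1>0$, some $u_m$ with $m\geq1$
is nonzero, and $u_m=\sum_{i\geq0}w_iu_{m+i}$ for all $m\geq0$, then
$u_m=u_0\zeta^m$ for some $\zeta>0$ with $\sum w_i\zeta^i=1$. Take
$u_m=x_{\varepsilon+2m}$, $w_0=0$ and $w_{i+1}=\eta h_i$. The divergence of
$\sum h_i$ gives $\zeta<1$, and (\ref{geom}) holds with $\xi=\sqrt\zeta$. This
proves (C).

\section*{A Comment on Scope}

The results apply to any amplitude with these residues. For the
hypergeometric amplitude with external mass $m_0$ and deformation parameter
$r_0>-1$, the residue is $(1+t+r_0-m_0^2)_N/(1+r_0)_N$ \cite{CR,MS}, so
$$r=2-3m_0^2,\qquad\beta=1+2r_0+m_0^2 .$$
For $m_0^2\leq1/3$, (A) therefore gives its exact positivity region in four,
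five and six dimensions, and confirms the low-spin conjecture there. The case
$r_0=0$ is the Veneziano amplitude with a shifted mass.

Some questions remain. When the $\rho$ is stable, (B) gives the best bound
that is independent of the pion mass for $D\leq6$, but I have not found the
exact boundary. The proof of (C) gives no value for $N_0(D)$. Finally, all of
this concerns four pions. It does not remove the ghosts found in the multipion
extension of the model \cite{BCD}, and it does not show that a consistent
theory lies behind the amplitude. It does show that four-pion widths can
supply no objection beyond the two scalars examined in 1969.

\begin{thebibliography}{99}
\bibitem{Rem} J.~A.~Shapiro, ``Reminiscence on the birth of string theory,''
arXiv:0711.3448.
\bibitem{Lov} C.~Lovelace, Phys.\ Lett.\ B {\bf 28} (1968) 264.
\bibitem{Sha} J.~A.~Shapiro, Phys.\ Rev.\ {\bf 179} (1969) 1345.
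\bibitem{BG} S.~Bocchia and A.~Guerrieri, ``Large $N$ hadron scattering
bootstrap: massive pions and glueballs,'' arXiv:2610.31578.
\bibitem{FN} P.~H.~Frampton and Y.~Nambu, in {\em Quanta} (University of
Chicago Press, 1970).
\bibitem{VYO} G.~Veneziano, S.~Yankielowicz and E.~Onofri, ``A model for
pion-pion scattering in large-$N$ QCD,'' arXiv:1701.06315.
\bibitem{NG} R.~C.~Brower, Phys.\ Rev.\ D {\bf 6} (1972) 1655; P.~Goddard and
C.~B.~Thorn, Phys.\ Lett.\ B {\bf 40} (1972) 235.
\bibitem{AEHM} N.~Arkani-Hamed, L.~Eberhardt, Y.-t.~Huang and S.~Mizera, ``On
unitarity of tree-level string amplitudes,'' arXiv:2201.11575.
\bibitem{Man} G.~Mansfield, ``Positivity of the Veneziano amplitude in ten
dimensions,'' arXiv:2502.20372.
\bibitem{CY} Q.~Chen and Y.~Yin, ``Exact all-level positivity of the bosonic
Veneziano amplitude,'' arXiv:2608.25183.
\bibitem{MS} G.~Mansfield and M.~Spradlin, ``On unitarity of the
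hypergeometric amplitude,'' arXiv:2409.09561.
\bibitem{CR} C.~Cheung and G.~N.~Remmen, ``Stringy dynamics from an amplitudes
bootstrap,'' arXiv:2302.12263.
\bibitem{Wang} B.~Wang, ``Positivity of the hypergeometric Coon amplitude,''
arXiv:2403.00906.
\bibitem{FO} P.~Flajolet and A.~Odlyzko, SIAM J.\ Discrete Math.\ {\bf 3}
(1990) 216.
\bibitem{Shan} D.~N.~Shanbhag, J.\ Appl.\ Probab.\ {\bf 14} (1977) 640.
\bibitem{BCD} M.~Bianchi, D.~Consoli and P.~Di Vecchia, ``On the $N$-pion
extension of the Lovelace--Shapiro model,'' arXiv:2002.05419.
\end{thebibliography}
\end{document}
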